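\documentclass[a4paper,12pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bCx}{\mathbb{C}^{\times}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDt}{\widetilde{\mathcal{D}}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\title{Modular forms for the even unimodular lattice of signature (2,10) from the volume formula}
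\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hashimoto and Ueda
which identifies the modular orbifold
of the even unimodular lattice of signature (2,10),
in codimension one,
with a root stack over a weighted projective space.
Periods embed the ring of modular forms in a polynomial ring,
and the two rings coincide because they grow at the same rate.
The proof uses neither a Torelli theorem
nor the surjectivity of the period map.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q \coloneqq U \bot U \bot E_8$
be the even unimodular lattice of signature $(2,10)$,
and let $\cDt$ be one of the two connected components of
\[
 \{ Z \in Q \otimes \bC \mid (Z,Z) = 0, \ (Z,\overline{Z}) > 0 \}.
\]
It is a complex manifold of dimension $11$,
and $\cD \coloneqq \cDt/\bCx$ is a symmetric domain of type IV.
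The subgroup $\Gamma \coloneqq O(Q)^+$ of $O(Q)$ preserving $\cDt$
acts properly discontinuously, and we consider the orbifold
\[
 \bM \coloneqq [\cD/\Gamma] = [\cDt/(\bCx \times \Gamma)].
\]
By work of Looijenga \cite{Lo} and Brieskorn \cite{Br},
the modular forms for $\Gamma$ with trivial character
make up a polynomial ring with weights
\[
 \bw \coloneqq (4,10,12,16,18,22,24,28,30,36,42),
\]
and the Baily--Borel compactification of $\cD/\Gamma$
is the coarse space of
$\bP(\bw) \coloneqq [(\bC^{11} \setminus 0)/\bCx]$.
Hashimoto and Ueda determined the orbifold structure in codimension one.
The purpose of this paper is to give a simpler proof of their result:

\begin{theorem}[{\cite[Theorem 1.1]{HU}}] \label{th:main}
There is a reduced divisor $H_\bP$ of degree $504$ on $\bP(\bw)$
such that the root stack $\bT^*$ of order two along $H_\bP$
admits a bimeromorphic map $\bT^* \dashrightarrow \bM$
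which is an isomorphism in codimension one.
\end{theorem}

That is, $\bT^*$ and $\bM$ become isomorphic
once a closed analytic substack of codimension at least two
is removed from each.
As in \cite{HU}, the map is induced by periods of K3 surfaces,
and $H_\bP$ corresponds to the hyperplanes orthogonal to $(-2)$-vectors.
We also recover the following:

\begin{corollary}[\cite{HU}] \label{cr:main}
The ring of modular forms with characters for $\Gamma$ is isomorphic to
$\bC[t_4, t_{10}, \ldots, t_{42}, s]/(s^2 - \Delta(t))$,
where $t_i$ has weight $i \in \bw$,
$s$ has weight $252$,
and $\Delta$ is an equation of $H_\bP$.
\end{corollary}

The proof in \cite{HU} describes $\cD/\Gamma$
by means of the global Torelli theorem,
the surjectivity of the period map,
and the existence and uniqueness of Weierstrass normal forms
for pseudo-ample $(U \bot E_8)$-polarized K3 surfaces.
It then lifts the period map through a tower of coverings
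by computing monodromies,
and finds the number $504$ from the Picard groups of the two orbifolds.
Once the polynomial ring is known,
the form of weight $252$ can be obtained more quickly,
as a Borcherds product \cite{DKW} or as a Jacobian \cite{DKW,Wa}.
The polynomial ring itself is the main difficulty.
Vinberg's treatment \cite{Vi1} of similar rings
also rests on the moduli theory of K3 surfaces,
and the method of Jacobi forms of Wang and Williams \cite{WW}
does not apply to $E_8$.

We assume none of these structure theorems.
An elementary estimate shows that
a modular form evaluated on the periods of an explicit family of surfaces
is a polynomial in the eleven coefficients of the family.
Every polynomial arises in this way,
because the covolume of $\Gamma$, a product of Bernoulli numbers,
equals $1/\prod_{i \in \bw} i$.
The resulting eleven modular forms and their Jacobian
then define the map $\bM \to \bT^*$ directly.
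We never need to decide which K3 surfaces occur in the family,
when two members are isomorphic,
or how they degenerate.
In exchange we quote the Baily--Borel theorem and the volume formula.
Both are available for every even unimodular lattice
of signature $(2,8m+2)$,
and say nothing about the weights of generators or relations.

Several of the ingredients have been used before.
Pulling back modular forms to polynomials goes back to Igusa \cite{Ig},
the cycle in Lemma \ref{lm:dominant} is due to Pham \cite{Ph},
and our use of the Jacobian follows Vinberg \cite{Vi2}
and Wang \cite[Theorem 3.5]{Wa}.
The closest argument known to us is the one in \cite{JS},
where a Hodge norm estimate and a comparison of growth rates
show that a period map to a $12$-dimensional ball quotient has degree one.
In our situation the comparison gives the whole graded ring,
by a lemma whose main case is a weak form of \cite[Proposition 2.3]{BDY}.

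The sections are arranged as follows.
Section \ref{sc:forms} states the two quoted theorems.
Section \ref{sc:periods} embeds the ring of modular forms
in a polynomial ring,
and Section \ref{sc:hilbert} shows that the embedding is onto.
Theorem \ref{th:main} is proved in Section \ref{sc:root}.
In Section \ref{sc:characters},
we give an equation of $H_\bP$ and deduce Corollary \ref{cr:main}.

\section{Modular forms and their growth} \label{sc:forms}

A \emph{modular form} of weight $k$
and character $\chi \colon \Gamma \to \bCx$
is a holomorphic function $F$ on $\cDt$ such that
$F(\alpha g Z) = \alpha^{-k} \chi(g) F(Z)$
for all $\alpha \in \bCx$ and $g \in \Gamma$.
Let $A = \bigoplus_{k \ge 0} A_k$
be the ring of modular forms with trivial character.
Since $-1 \in \Gamma$, one has $A_k = 0$ for odd $k$.

\begin{theorem}[Baily--Borel \cite{BB}] \label{th:BB}
\leavevmode
\begin{enumerate}
 \item
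The ring $A$ is a finitely generated normal domain
of dimension $11$ with $A_0 = \bC$.
Evaluation identifies the complex space $\cDt/\Gamma$
with $(\Spec A) \setminus S$,
where $S$ is a Zariski closed cone of dimension two.
 \item
The cusp forms span a non-zero homogeneous ideal of $A$.
If $G$ is a cusp form of weight $k$,
then $|G(Z)| \, (Z,\overline{Z})^{k/2}$ is bounded on $\cDt$.
\end{enumerate}
\end{theorem}

Here $S$ is the cone over the boundary
of the Baily--Borel compactification.
Part (1) is the affine form of the usual projective statement,
obtained by taking the affine cone
for a neat normal subgroup of finite index
and dividing by the finite quotient group
(cf.~\cite[Section 3]{Wa}).

The next formula comes from Siegel's mass formula
and Hirzebruch--Mumford proportionality.
It is the case $m=1$ of \cite[Section 3.3]{GHS},
combined with \cite[Proposition 1.2]{GHS}
and the remark following its proof.

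\begin{theorem}[Gritsenko--Hulek--Sankaran] \label{th:volume}
For even $k \to \infty$, one has
\[
 \dim A_k = \frac{2v}{10!} \, k^{10} + O(k^9),
 \qquad
 v = \frac{1}{2^5} \cdot
  \frac{B_2 B_4 B_6 B_8 B_{10}}{2 \cdot 4 \cdot 6 \cdot 8 \cdot 10}
  \cdot \frac{B_6}{6},
\]
where
$(B_2, B_4, B_6, B_8, B_{10})
 = (\frac16, -\frac1{30}, \frac1{42}, -\frac1{30}, \frac5{66})$
are Bernoulli numbers.
\end{theorem}

Our proof rests on the identity
\begin{equation} \label{eq:identity}
 v^{-1}
  = 2^5 \cdot 12 \cdot 120 \cdot 252 \cdot 240 \cdot 132 \cdot 252
  = 2^{20} \cdot 3^8 \cdot 5^2 \cdot 7^2 \cdot 11
  = \prod_{i \in \bw} i.
\end{equation}
Let $R \coloneqq \bC[t_i \mid i \in \bw]$ be graded by $\deg t_i = i$,
and write $h_N(q) \coloneqq \sum_k (\dim N_k) q^k$
for the Hilbert series of a graded vector space $N$.
One has $h_R(q) = \prod_{i \in \bw} (1-q^i)^{-1}$,
and $\sum_{k \text{ even}} k^{10} q^k$
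is asymptotic to $\frac{10!}{2} (1-q)^{-11}$ as $q \uparrow 1$.
Hence Theorem \ref{th:volume} and \eqref{eq:identity} give
\begin{equation} \label{eq:growth}
 \lim_{q \uparrow 1} \, (1-q)^{11} h_A(q)
  = v
  = \lim_{q \uparrow 1} \, (1-q)^{11} h_R(q).
\end{equation}

\section{Periods of a family of K3 surfaces} \label{sc:periods}

Give $x, y, z$ the weights $6, 14, 21$.
For $t \in \bC^{11} = \Spec R$, set
\begin{align*}
 f_t \coloneqq y^3 + x^7
  &+ (t_4 x^4 + t_{10} x^3 + t_{16} x^2 + t_{22} x + t_{28}) y \\
  &+ t_{12} x^5 + t_{18} x^4 + t_{24} x^3 + t_{30} x^2 + t_{36} x + t_{42},
\end{align*}
and let $m_i$ be the monomial of weight $42-i$ multiplying $t_i$.
We consider the affine surface and the $2$-form
\[
 X_t \coloneqq \{ z^2 + f_t(x,y) = 0 \} \subset \bC^3,
 \qquad
 \omega_t \coloneqq \frac{dx \wedge dy}{z}.
\]
This is the affine part of the family used in \cite{HU}.
Let $\Sigma \subset \bC^{11}$ be the set of $t$
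for which $X_t$ is singular.
The following description of it is classical.

\begin{lemma} \label{lm:Sigma}
The set $\Sigma$ is irreducible, and is the zero locus
of a non-zero polynomial $D \in R_{504}$.
\end{lemma}

\begin{proof}
The terms of highest weight in $(x,y)$
of $\partial_x f_t$ and $\partial_y f_t$ are $7x^6$ and $3y^2$.
Therefore $R[x,y]/(\partial_x f_t, \partial_y f_t)$
is a free graded $R$-module with basis $x^a y^b$
($0 \le a \le 5$, $0 \le b \le 1$).
Let $D$ be the determinant of multiplication by $f_t$ on this module.
It has degree $12 \cdot 42 = 504$,
and vanishes exactly when $0$ is a critical value of $f_t$,
that is, on $\Sigma$.
It is non-zero since $x^7+y^3+z^2=1$ is smooth.
Finally, the equations $f_t = \partial_x f_t = \partial_y f_t = 0$
can be solved for $t_{42}$, $t_{36}$ and $t_{28}$,
so $\Sigma$ is the image of an affine space.
\end{proof}

In the coordinates $(u, y', z') = (1/x, y/x^4, z/x^6)$,
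the equation of $X_t$ reads
\[
 z'^2 + y'^3 + u^4 (t_4 + \cdots + t_{28} u^4) y'
  + u^5 (1 + t_{12} u^2 + \cdots + t_{42} u^7) = 0,
\]
and $\omega_t = - du \wedge dy'/z'$.
For every $t$, this Weierstrass model has an $E_8$-singularity over $u=0$.
The blow-ups of Tate's algorithm, whose centers do not depend on $t$,
resolve it into a fiber of type $\mathrm{II}^*$
(see e.g.~\cite[Section 4]{SS}).
Over $\bC^{11} \setminus \Sigma$ we thus obtain
a smooth family of elliptic K3 surfaces $Y_t \supset X_t$,
on which $\omega_t$ is holomorphic.

The complement $Y_t \setminus X_t$
consists of the zero section and the fiber of type $\mathrm{II}^*$,
and its components span $U \bot E_8$.
Their orthogonal complement in $H^2(Y_t, \bZ)$
is even unimodular of signature $(2,10)$, hence isometric to $Q$.
An isometry can be chosen to carry the class of $\omega_t$
to a point $\Omega(t)$ of $\cDt$,
and it is then unique up to $\Gamma$.
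This defines the period map
\[
 \Pi \colon \bC^{11} \setminus \Sigma \to \cDt/\Gamma,
\]
which has holomorphic local lifts $t \mapsto \Omega(t)$.
Write $\alpha \cdot t \coloneqq (\alpha^i t_i)_i$ for $\alpha \in \bCx$.
The isomorphism $X_t \to X_{\alpha \cdot t}$
given by $(\alpha^6 x, \alpha^{14} y, \alpha^{21} z)$
pulls $\omega_{\alpha \cdot t}$ back to $\alpha^{-1} \omega_t$, so that
\begin{equation} \label{eq:scaling}
 \Pi(\alpha \cdot t) = \alpha^{-1} \Pi(t).
\end{equation}

\begin{lemma} \label{lm:dominant}
The image of $\Pi$ contains a non-empty open set.
\end{lemma}

\begin{proof}
Put $p \coloneqq x^7+y^3+z^2$,
let $t^0$ be the parameter of the surface $X \coloneqq \{ p = 1 \}$,
and write $\omega \coloneqq \omega_{t^0}$.
We show that a local lift $\Omega$ has rank $11$ at $t^0$.

Let $\gamma$ be a $2$-cycle on $X$,
and $\gamma_t$ its continuation to nearby $X_t$.
The period $\int_{\gamma_t} \omega_t$
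is a fixed linear function of $\Omega(t)$.
By the residue formula, it equals
$\int_{\hat{\gamma}} \mu/(z^2+f_t)$,
where $\hat{\gamma} \subset \bC^3 \setminus X$ is the tube around $\gamma$
and $\mu \coloneqq dx \wedge dy \wedge dz/(\pi \sqrt{-1})$.
The Lie derivative of the closed form $m_i \mu/(p-1)$
along $6x \partial_x + 14y \partial_y + 21z \partial_z$ is
\[
 (41-i) \frac{m_i \mu}{p-1} - 42 \frac{m_i \mu}{(p-1)^2},
\]
which is exact by Cartan's formula. Hence
\[
 \left. \frac{\partial}{\partial t_i}
  \int_{\gamma_t} \omega_t \right|_{t=t^0}
  = - \int_{\hat{\gamma}} \frac{m_i \mu}{(p-1)^2}
  = \frac{i-41}{42} \int_\gamma m_i \omega.
\]
Since $41 \notin \bw$, it suffices to show that
the classes of the $m_i \omega$ in $H^2(X, \bC)$
are linearly independent.

Let $\xi$, $\eta$, $\iota$ be the automorphisms of $X$
multiplying $x$, $y$, $z$ by $\zeta_7$, $\zeta_3$, $-1$ respectively,
where $\zeta_n$ is a primitive $n$-th root of unity.
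If $m_i = x^a y^b$,
then they multiply $m_i \omega$ by $\zeta_7^{a+1}$, $\zeta_3^{b+1}$, $-1$.
These eleven characters are distinct,
so we only need each class to be non-zero.
Every edge of the triangle $\sigma \coloneqq X \cap \bR_{\ge 0}^3$
is fixed pointwise by one of $\xi$, $\eta$, $\iota$.
Hence $\gamma \coloneqq (1-\xi)(1-\eta)(1-\iota)\sigma$ is a cycle, and
\[
 \int_\gamma m_i \omega
  = 2 (1-\zeta_7^{a+1}) (1-\zeta_3^{b+1})
   \int_\sigma \frac{x^a y^b \, dx \, dy}{\sqrt{1-x^7-y^3}}.
\]
This is non-zero,
because $a \le 5$, $b \le 1$, and the integrand is positive.
\end{proof}

\begin{proposition} \label{pr:embedding}
The pull-back $\Pi^*$ is an injective homomorphism
$A \to R$ of graded rings.
\end{proposition}

\begin{proof}
For $F \in A_k$,
the function $\Pi^* F$ is holomorphic on $\bC^{11} \setminus \Sigma$,
and is homogeneous of degree $k$ by \eqref{eq:scaling}.
By Lemma \ref{lm:dominant}, it is non-zero if $F$ is.
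It remains to show that it is a polynomial.

Since $X_t$ is a double cover of the $(x,y)$-plane, one has
\[
 \bigl( \Omega(t), \overline{\Omega(t)} \bigr)
  = \int_{X_t} \omega_t \wedge \overline{\omega_t}
  = 8 \int_{\bC^2} \frac{d\lambda}{|f_t|},
\]
where $\lambda$ is the Lebesgue measure.
If $t$ stays in a bounded set,
then $|f_t|$ is uniformly bounded on the unit ball of $\bC^2$,
and this integral is bounded away from zero.
For a cusp form $G$, Theorem \ref{th:BB}(2) now shows that
$\Pi^* G$ is bounded on bounded subsets of $\bC^{11} \setminus \Sigma$.
By the Riemann extension theorem it extends to an entire function,
which is homogeneous and therefore a polynomial.

For arbitrary $F \in A_k$, fix a cusp form $G \ne 0$.
Each $F^n G$ is a cusp form,
so $(\Pi^* F)^n \, \Pi^* G \in R$ for all $n \ge 0$.
Thus $\Pi^* F$ is a rational function,
and every power of its reduced denominator divides $\Pi^* G \ne 0$.
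The denominator is therefore constant.
\end{proof}

\section{Comparison of Hilbert series} \label{sc:hilbert}

Recall that the Hilbert series of a finitely generated
positively graded $\bC$-algebra of dimension $n$
has a pole of order exactly $n$ at $q=1$.

\begin{lemma}[{cf.~\cite[Proposition 2.3]{BDY}}] \label{lm:growth}
Let $A' \subsetneq R$ be a finitely generated normal graded subalgebra
of dimension $11$. Then
$\lim_{q \uparrow 1} (1-q)^{11} (h_R(q) - h_{A'}(q)) > 0$.
\end{lemma}

\begin{proof}
Take a homogeneous element $r \in R \setminus A'$,
say of degree $d > 0$,
and consider the homogeneous ideal
$I \coloneqq \{ a \in A' \mid ar \in A' \}$.
If $I = 0$, then the sum $A' + A' r$ is direct.
Hence $h_R - h_{A'} \ge q^d h_{A'}$ for $0<q<1$,
and the assertion follows.

If $I \ne 0$, then $r$ lies in the fraction field of $A'$.
By normality, there is a prime $\fp \subset A'$ of height one
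with $\ord_\fp r < 0$.
It is minimal over $I$, and hence homogeneous.
Choose a graded vector space complement $C$ of $\fp$ in $A'$.
All non-zero elements of $C r^j$ have order $j \ord_\fp r$,
so the sum
$A' + Cr + Cr^2 + \cdots \subset R$
is direct. Therefore
\[
 h_R(q) - h_{A'}(q) \ge \frac{q^d}{1-q^d} \, h_{A'/\fp}(q)
 \qquad (0<q<1),
\]
and the right hand side has a pole of order
$1 + \dim A'/\fp = 11$ at $q=1$.
\end{proof}

By Theorem \ref{th:BB}(1), Proposition \ref{pr:embedding},
Lemma \ref{lm:growth} and \eqref{eq:growth},
the subalgebra $\Pi^* A$ is all of $R$.
Let $F_i \in A_i$ be the modular form with $\Pi^* F_i = t_i$.
Then Theorem \ref{th:BB}(1) takes the following form:

\begin{proposition} \label{pr:free}
The ring $A$ is freely generated by the $F_i$, and the map
\[
 \tau \coloneqq (F_i)_{i \in \bw} \colon \cDt \to \bC^{11}
\]
induces an isomorphism of $\cDt/\Gamma$ onto $\bC^{11} \setminus S$,
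where $S$ is a closed algebraic cone of dimension two.
Every local lift $\Omega$ of $\Pi$ satisfies $\tau(\Omega(t)) = t$.
\end{proposition}

\section{The Jacobian and the root stack} \label{sc:root}

In linear coordinates on $Q \otimes \bC$,
the residue $\nu$ of $dZ_1 \wedge \cdots \wedge dZ_{12}/(Z,Z)$
is a nowhere vanishing holomorphic $11$-form on $\cDt$.
An element $(\alpha, g) \in \bCx \times \Gamma$
multiplies it by $\alpha^{10} \det g$.
Write $dt \coloneqq dt_4 \wedge \cdots \wedge dt_{42}$,
and define a function $J$ on $\cDt$ by
\[
 \tau^* dt = J \nu.
\]
Then $J$ is a modular form with character $\det$
and weight $10 + \sum_{i \in \bw} i = 252$.
By Proposition \ref{pr:free},
\[
 J^2 = \Delta \circ \tau
 \quad \text{for a unique } \Delta \in R_{504}.
\]
Let $H \subset \bC^{11}$ and $H_\bP \subset \bP(\bw)$
be defined by $\Delta = 0$.
Since $\tau$ is the quotient map by $\Gamma$,
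it is a local isomorphism at $Z$
if and only if the stabilizer $\Gamma_Z$ is trivial. Thus
\begin{equation} \label{eq:zeros}
 J(Z) = 0 \iff \Gamma_Z \ne \{1\}.
\end{equation}

\begin{lemma} \label{lm:reduced}
The algebraic set $S' \coloneqq \{ \Delta = 0, \ d\Delta = 0 \}$
has codimension at least two in $\bC^{11}$.
In other words, $\Delta$ is square-free.
\end{lemma}

\begin{proof}
If $g \in \Gamma$ satisfies $\rank(g-1) \ge 2$,
then its fixed locus in $\cDt$ has dimension at most $9$,
because the quadric $(Z,Z)=0$ contains no linear space of dimension $10$.
Let $Z$ lie outside these countably many loci.
Every non-trivial element of the finite group $\Gamma_Z$
is then a reflection, and so has determinant $-1$.
Hence $\Gamma_Z$ is trivial or is generated by a single reflection.

In the first case $\Delta(\tau(Z)) \ne 0$.
In the second case, the quotient map $\tau$ has the form
$(u_1, \ldots, u_{11}) \mapsto (u_1^2, u_2, \ldots, u_{11})$
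in suitable local coordinates at $Z$ and $\tau(Z)$.
Then $J$ is a unit times $u_1$,
so that $\Delta$ is a unit times the first coordinate at $\tau(Z)$.
In both cases $\tau(Z) \notin S'$.
Thus $S'$ is covered by $S$ and the images
of countably many analytic sets of dimension at most $9$.
\end{proof}

The root stack of order two along the zero locus of a function
is the quotient of the associated double cover
by its covering involution (see \cite[Section 2]{Ca}).
In our case this gives
\[
 \bT^* = [W/(\bCx \times \{\pm 1\})],
 \qquad
 W \coloneqq \{ (t,s) \in (\bC^{11} \setminus 0) \times \bC
  \mid s^2 = \Delta(t) \},
\]
where $(\alpha, \epsilon)$ sends $(t,s)$
to $(\alpha \cdot t, \epsilon \alpha^{252} s)$.

\begin{proof}[Proof of Theorem \ref{th:main}]
The map
\[
 \phi \coloneqq (\tau, J) \colon \cDt \to W
\]
is equivariant with respect to the homomorphism
\[
 \bCx \times \Gamma \to \bCx \times \{\pm 1\},
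 \qquad
 (\alpha, g) \mapsto (\alpha^{-1}, \det g),
\]
and so defines a morphism $\bM \to \bT^*$.
This homomorphism is surjective,
since $\Gamma$ contains the reflections in $(-2)$-vectors,
and its kernel is $\Gamma_1 \coloneqq \Gamma \cap SO(Q)$.

Set $V \coloneqq \bC^{11} \setminus (S \cup S')$,
and let $\cDt_V \subset \cDt$ and $W_V \subset W$
be its inverse images.
Their complements have codimension at least two,
by Lemma \ref{lm:reduced} and because
both $\cDt$ and $W$ have discrete fibers over $\bC^{11}$.
It is therefore enough to show that
$\phi \colon \cDt_V \to W_V$ is a principal $\Gamma_1$-bundle,
for then
\[
 [\cDt_V/(\bCx \times \Gamma)] \cong [W_V/(\bCx \times \{\pm 1\})].
\]

The hypersurface $W_V$ is smooth,
and $dt/s$ is a nowhere vanishing holomorphic form on it by adjunction.
By the definition of $J$, one has $\phi^*(dt/s) = \nu$.
Hence $\phi$ is a local isomorphism on $\cDt_V$.
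As $\phi$ is $\Gamma_1$-invariant,
the group $\Gamma_1$ acts freely on $\cDt_V$.

The fiber of $\tau$ over $t \in V$ is a single orbit $\Gamma Z$,
and $\phi(gZ) = (t, (\det g) J(Z))$.
If $\Delta(t) \ne 0$, then the two $\Gamma_1$-orbits in $\Gamma Z$
are mapped to the two points of $W$ above $t$.
If $\Delta(t) = 0$, then $\Gamma_Z$ is non-trivial by \eqref{eq:zeros}
and meets $\Gamma_1$ trivially.
In this case $\Gamma Z$ is one $\Gamma_1$-orbit,
mapped to the only point of $W$ above $t$.
So every fiber of $\cDt_V \to W_V$ is exactly one $\Gamma_1$-orbit,
as required.
\end{proof}

\begin{remark}
The map and the divisor are those of \cite{HU}.
Indeed, $\tau$ inverts the period map by Proposition \ref{pr:free}.
By the proof of Lemma \ref{lm:reduced},
the divisor of $J$ is the sum of the mirrors of reflections in $\Gamma$.
Since $Q$ is even and unimodular,
these are the hyperplanes orthogonal to $(-2)$-vectors.
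\end{remark}

\section{Discriminant and characters} \label{sc:characters}

\begin{proposition} \label{pr:discriminant}
The polynomial $\Delta$ is irreducible,
and is a constant multiple of the determinant $D$ in Lemma \ref{lm:Sigma}.
\end{proposition}

\begin{proof}
Near $t \notin \Sigma$, a lift $\Omega$ of $\Pi$ is a section of $\tau$,
so that $\Delta(t) = J(\Omega(t))^2 \ne 0$.
The hypersurface $H$ is thus contained in
the irreducible hypersurface $\Sigma$, and equals it.
Being square-free, $\Delta$ is irreducible and divides $D$.
Both have degree $504$.
\end{proof}

The next proof is a standard covering argument
(cf.~\cite[Proposition 3.3]{Wa}).

\begin{lemma} \label{lm:characters}
The only characters of $\Gamma$ are $1$ and $\det$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character.
By Section \ref{sc:root}, the stabilizer of $Z \in \cDt_V$
is trivial unless $\tau(Z) \in H$,
in which case it is generated by an involution $g_Z$ of determinant $-1$.
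The sign $\chi(g_Z)$ depends only on $\tau(Z)$.
It is locally constant on $H \cap V$,
since the stabilizers of points near $Z$ are contained in $\Gamma_Z$.
As $H \cap V$ is connected by Proposition \ref{pr:discriminant},
this sign is constant.
After multiplying $\chi$ by $\det$ if necessary,
we may assume that $\chi$ is trivial on all these stabilizers.
Then $\cDt_V/\ker \chi \to V$ is a connected unramified covering
with group $\Gamma/\ker \chi$.
But $V$ is simply connected,
because its complement in $\bC^{11}$ has codimension at least two.
Hence $\chi = 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:main}]
Identify $A$ with $R$,
and let $F$ be a modular form with character $\det$.
Then $FJ$ and $F^2$ belong to $R$, and $(FJ)^2 = F^2 \Delta$.
Since $\Delta$ is square-free, it divides $FJ$,
so that $F/J = FJ/\Delta$ belongs to $R$.
By Lemma \ref{lm:characters},
the ring of modular forms with characters is therefore
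$R \oplus RJ \cong R[s]/(s^2 - \Delta)$.
\end{proof}

\end{document}
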